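\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newcounter{lemma}
\theoremstyle{plain}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{comparison}{Comparison Theorem}
\newtheorem{lem}[lemma]{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\IP}{\mathbb P}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\kf}{\mathcal F}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
\newcommand{\ko}{\mathcal O}
\newcommand{\kq}{\mathcal Q}
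\newcommand{\kt}{\mathcal T}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\begin{center}
\textbf{\Large Postnikov-Stability versus Open Torsion Classes}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
We extend the Comparison Theorem of Hein and Ploog from slope and Gieseker
semistability to every open torsion class of sheaves on a projective scheme.
One test object with cohomology in a single degree always suffices, and this
property characterises openness. In particular, Gieseker stability and
ampleness are each detected, in bounded families, by one vector bundle. We also
show that on a smooth variety a set of stable sheaves is defined by a
Postnikov-datum if and only if it is locally closed in the moduli space.\\
{\bf MSC 2020:} 14F08, 14D20, 14J60, 16G20
\end{quote}

\subsection*{Introduction}

Let $X\subset\IP^n$ be a projective scheme over an algebraically closed field
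$k$ of any characteristic. We ask which properties of sheaves on $X$ can be
recognised, among all objects of $\Db(X)$, by the dimensions of the Hom spaces
from fixed test objects. Hein and Ploog introduced Postnikov-stability to
express conditions of this kind. Their Comparison Theorem \cite{HP} states that
on a smooth variety both $\mu$-semistability and Gieseker semistability are
instances of it; their sharper versions also admit singular varieties, and
\cite{HP2} treats surfaces. Each of the two cases rests on an existence theorem
for orthogonal objects, due to Faltings \cite{Faltings} and to
\'Alvarez-C\'onsul and King \cite{ACK} respectively. On curves, Hein had shown
that one vector bundle tests semistability \cite[Theorem 2.12]{Hein}, and
\cite[Theorem 11(iii)]{HP} tests Gieseker semistability by a finite list of
sheaves.

These arguments depend on the numerical definition of semistability. We show
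that only two formal properties matter: the condition is open in families, and
it comes from a class closed under quotients and extensions. The resulting
theorem covers stability as well as semistability, and also conditions such as
ampleness, which are not defined by inequalities between Hilbert polynomials.
Its main ingredient is a statement about finite-dimensional algebras (Theorem
\ref{modules}): in each dimension, an open torsion-free class is the vanishing
locus of $\Hom(C,-)$ for one module $C$.

Several tools are borrowed. The passage from sheaves to Kronecker modules is
that of \cite{ACK}, and lattices are improved by Langton's elementary
modifications \cite{Langton}; see \cite[\S16]{BLMNPS} for a version in
triangulated categories. Lemma \ref{sections} extends the Euler triangle of
\cite{HP} from a linear system to an arbitrary projective parameter space.

\minisec{On notation:} Sheaves on $X$ are coherent, and $p_E$ is the Hilbert
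polynomial of $E$. We write $\Hom^i(A,B)=\Hom(A,B[i])$ and denote its dimension
by $\hom^i(A,B)$. The dual of a vector space is marked by a star. Families of
sheaves are flat, over a base of finite type over $k$. A class of sheaves is
\emph{open} if its members form an open subset of the base of every family. A
\emph{torsion class} contains $0$ and is closed under quotients and extensions;
a \emph{torsion-free class} contains $0$ and is closed under subobjects and
extensions.

\subsection*{P-stability}

We recall the notion from \cite{HP}. A \emph{P-datum} consists of finitely many
objects $C_j\in\Db(X)$ and integers $N^i_j\ge0$, almost all zero. An object $E$
is \emph{P-stable} if $\hom^i(C_j,E)=N^i_j$ for all $i,j$, and if the $C_j$ with
$j\ge0$ can be made into a complex admitting a convolution $D$ orthogonal to
$E$. (Nothing below depends on whether orthogonality is read as
$\Hom^*(D,E)=0$ or as $\Hom^*(E,D)=0$.) The objects with $j<0$ are called
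\emph{passive}. We will construct P-data of the simplest possible shape.

\begin{definition}
A class of sheaves is \emph{cut out} by a perfect complex $R$ if there are
integers $N^i\geq0$, almost all zero, such that an object $E\in\Db(X)$ is
isomorphic to a member of the class if and only if $\hom^i(R,E)=N^i$ for all
$i$. It is cut out \emph{in degree zero} if moreover $N^i=0$ for $i\neq0$.
\end{definition}

Such a class consists of the P-stable objects for the datum whose only nonzero
object is $C_{-1}=R$. Given a polynomial $p$ and an integer $m$, let $\kb(p,m)$
be the class of sheaves $E$ with $p_E=p$ and $H^i(E(j))=0$ for all $i>0$ and
$j\ge m$. Any bounded family with Hilbert polynomial $p$ lies in $\kb(p,m)$ for
$m\gg0$.

\begin{comparison}
Let $X$ be a projective scheme and $\kt$ a torsion class of sheaves on $X$. The
following conditions are equivalent:
\begin{itemize}
\item[(i)] $\kt$ is open.
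\item[(ii)] For all $p$ and $m$, the class $\kt\cap\kb(p,m)$ is cut out in
degree zero by a perfect complex $R$.
\end{itemize}
If they hold, $R$ can be chosen as a two-term complex of vector bundles, and as
a vector bundle if $\kt$ contains all skyscraper sheaves $k(x)$. Furthermore,
the pure sheaves in $\kt\cap\kb(p,m)$ are also cut out in degree zero by a
perfect complex.
\end{comparison}

Both parts of the theorem of Hein and Ploog are special cases, now with one
object and no Postnikov system; see Corollary \ref{stability}. For stable
sheaves we go further and determine all classes defined by P-data (Theorem
\ref{loci}).

\section{Proof of the Comparison Theorem}

The argument has six steps:\\
1. Test modules from projective families.\\
2. Lattices in torsion modules.\\
3. One test module for an open torsion-free class.\\
4. Sheaf conditions.\\
5. Torsion and purity conditions.\\
6. Merging the conditions.

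\medskip
In the first three steps, $\Lambda$ is any finite-dimensional $k$-algebra.
Modules are left modules, and finite-dimensional unless stated otherwise. Let
$A_e$ be the affine scheme of module structures on $k^e$. A class of modules is
\emph{open} if it defines an open subset of every $A_e$.

\subsection{Test modules from projective families}

Let $S$ be a projective scheme with a very ample line bundle, and $\km$ a
quasi-coherent $\Lambda\otimes\ko_S$-module. For a module $F$ put
$\km^F:=F^*\otimes_\Lambda\km$. This is right exact in $\km$. Since
$F^*\otimes_\Lambda C=\Hom(C,F)^*$ for any module $C$, the fibre of $\km^F$ at a
closed point $s$ is $\Hom(\km\otimes k(s),F)^*$ when $\km$ is coherent.

\begin{lem}\label{sections}
Let $\km$ be coherent and fix $d$. For $l\gg0$, the module $C:=H^0(\km(l))$
satisfies $\Hom(C,F)^*\cong H^0(\km^F(l))$ for all modules $F$ of dimension at
most $d$.
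\end{lem}

\begin{proof}
Choose a presentation $\Lambda\otimes V_1\to\Lambda\otimes V_0\to\km\to0$ with
vector bundles $V_i$. It induces exact sequences
$F^*\otimes V_1\to F^*\otimes V_0\to\km^F\to0$. Their first maps are
parametrised by the schemes $A_e$ with $e\le d$, so by generic flatness the
kernels and images form a bounded family. Hence for $l\gg0$ all these
sequences, and the original one, stay exact under $H^0(-\otimes\ko_S(l))$. Then
$F^*\otimes_\Lambda C$ and $H^0(\km^F(l))$ are both the cokernel of
$F^*\otimes H^0(V_1(l))\to F^*\otimes H^0(V_0(l))$.
\end{proof}

\subsection{Lattices in torsion modules}

Fix an open torsion-free class $\kf$ of modules, given by open subschemes
$\kf_e\subset A_e$. For a field $K\supset k$, a module \emph{over $K$} is a
$\Lambda\otimes K$-module of finite dimension over $K$. We say that it lies in
$\kf$ if it defines a $K$-point of some $\kf_e$. The modules over $K$ in $\kf$
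are again closed under submodules and extensions. Indeed, these properties are
inclusions between open subsets of the scheme of pairs (module, submodule), so
they can be checked on closed points.

A module $T$ over $K$ is called \emph{$\kf$-torsion} if $T\otimes_K\bar K$ has
no nonzero quotient in $\kf$. This defines a constructible subset
$B_e\subset A_e$: its complement is the image of an open subset of the relative
Grassmannian of quotient modules. A \emph{lattice} in $T$ over a subring with
fraction field $K$ is a $\Lambda$-stable free submodule of full rank.

\begin{lem}\label{langton}
Let $O=k[[t]]$ and $K=k((t))$. Every $\kf$-torsion module $T$ over $K$ contains
an $O$-lattice $L$ such that $L/tL$ is $\kf$-torsion.
\end{lem}

\begin{proof}
Fix a lattice $L_0\cong O^e$. We first bound the length of $L_0/L$ for all
lattices $L\subset L_0$ with $L_0/L\in\kf$.

Let $Y$ be the $O$-scheme of finite type parametrising pairs $(M,g)$, where
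$M\in A_e$ and $g\colon M\to L_0$ is $\Lambda$-linear. The set $Y^\circ$ of
points at which $\ker g$ lies in $\kf$ is open. Indeed, its complement is the
image of a closed subset of a relative Grassmannian, namely the set of
submodules of $M$ which are killed by $g$ and do not lie in $\kf$. Let $W$ be
the closure in $Y^\circ$ of the open set $\{t\det g\ne0\}$, with its reduced
structure.

We claim that $\det g$ has no zero on the generic fibre $W_K$. Otherwise a curve
through such a zero gives a $K$-morphism $\Spec\bar K[[\epsilon]]\to W_K$ along
which $\det g$ is a nonzero nonunit. This is an injection
$g\colon M\to T\otimes_K\bar K[[\epsilon]]$ whose cokernel $N$ is nonzero of
finite length. The kernel of $\epsilon$ on $N$ is isomorphic to
$\ker(g\bmod\epsilon)$, so it lies in $\kf$. The last nonzero module among the
$\epsilon^iN$ is contained in this kernel, and it is a quotient of
$T\otimes_K\bar K$. This contradicts the assumption on $T$.

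Thus $t$ vanishes on the zero set of $\det g$ in $W$. As $W$ is noetherian, some
power $t^c$ lies in the ideal sheaf generated by $\det g$. Now let
$L\subset L_0$ be a lattice with $L_0/L\in\kf$. The kernel of $L/tL\to L_0/tL_0$
is isomorphic to the kernel of $t$ on $L_0/L$, hence lies in $\kf$. So the
inclusion of $L$ defines an $O$-point of $W$, and the length of $L_0/L$, which
is the order of $\det g$, is at most $c$.

Choose $L$ for which this length is maximal. If $L/tL$ had a nonzero quotient
$L/L'$ in $\kf$, then $L_0/L'$ would lie in $\kf$ and be longer.
\end{proof}

To pass to other valuation rings we use quantifier elimination for
algebraically closed valued fields (\cite{Robinson}, \cite[\S3]{vdD}) in the
following form. Any two algebraically closed extensions of $k$, equipped with
nontrivial valuations which are trivial on $k$, satisfy the same first order
sentences in the language of valued fields with parameters from $k$.

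\begin{lem}\label{model}
Let $K$ be finitely generated over $k$, and let $T=K^e$ be an $\kf$-torsion
module over $K$. After a finite extension of $K$, there are an integral
projective variety $S$ with function field $K$ and an effective Cartier divisor
$Z\subset S$ such that:
\begin{itemize}
\item[(a)] The structure matrices of $T$ are regular on $U=S\setminus Z$ and map
$U$ into $B_e$.
\item[(b)] For every point $z\in Z$, closed or not, there is an
$\ko_{S,z}$-lattice $L\subset T$ such that $L/\fm_zL$ is $\kf$-torsion and
$L[\pi^{-1}]=\ko_{S,z}[\pi^{-1}]^e$. Here $\pi$ is a local equation of $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Let $V\supset k$ be a valuation ring of a field $\Omega$. Call
$g\in\GL_e(\Omega)$ \emph{good} for $T'\in A_e(\Omega)$ and $V$ if the matrices
$gT'g^{-1}$ have entries in $V$ and their reduction lies in $B_e$. Since $B_e$
is constructible, the assertion ``every $T'\in B_e(\Omega)$ has a good $g$'' is
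a first order sentence with parameters from $k$. It holds in the algebraic
closure of $k((t))$ by Lemma \ref{langton}, because every finite extension of
$k((t))$ is again a field of Laurent series over $k$. It therefore holds for
every nontrivial valuation ring $V\supset k$ of $\bar K$. For $V=\bar K$ it
holds with $g=1$.

The valuation rings $V\supset k$ of $\bar K$ form a closed, hence compact,
subset of the product $\{0,1\}^{\bar K}$. For fixed $g$, being good for $T$ and
$V$ is a finite Boolean combination of conditions $f\in V$ with $f\in\bar K$. It
is thus an open condition on $V$. So there are finitely many matrices
$g_1,\dots,g_r$ such that one of them is good for each $V$. Enlarge $K$ to
contain their entries.

Choose a projective model $S$ of $K$ on which every entry of every
$g_iTg_i^{-1}$ defines a morphism to $\IP^1$. Choose $Z$ so large that (a) holds
and that all $g_i^{\pm1}$ are regular on $U$. Given $z\in Z$, take a valuation
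ring $V$ of $\bar K$ dominating $\ko_{S,z}$ and a good $g_i$. An entry $f$ of
$g_iTg_i^{-1}$ satisfies $f\in\ko_{S,z}$ or $1/f\in\fm_z$, and $f\in V$ excludes
the second case. Hence $L:=g_i^{-1}\ko_{S,z}^e$ has the properties in (b).
\end{proof}

\subsection{One test module}

We keep $\kf$, fix an integer $d$, and put
\[ \kc:=\{C \mid \Hom(C,F)=0 \text{ for all } F\in\kf \text{ with }\dim F\le d\}. \]
This is a torsion class, and it contains all $\kf$-torsion modules over $k$. For
a $\Lambda$-module $M$ of arbitrary dimension, let $\tau M$ be the sum of its
submodules in $\kc$. Call $M$ \emph{$\kc$-generated} if $\tau M=M$. The
following facts are standard, see \cite[\S4]{CB}.

\begin{lem}\label{radical}
The functor $\tau$ commutes with filtered colimits, and $\tau(M/\tau M)=0$. The
$\kc$-generated modules are closed under sums, quotients and extensions.
\end{lem}

\begin{proof}
The first claim holds because the modules in $\kc$ are finitely presented. The
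second is clear for finite-dimensional $M$ and follows in general by passing to
the colimit. If $M$ is an extension of two $\kc$-generated modules, then
$M/\tau M$ is a quotient of one of them, hence zero by the second claim. The
rest is immediate.
\end{proof}

In particular, $\tau$ preserves the action of a commutative ring commuting with
$\Lambda$, and it commutes with localisation. It therefore applies to
quasi-coherent $\Lambda\otimes\ko_S$-modules and can be computed on stalks.

\begin{proposition}\label{generic}
Let $K$ be finitely generated over $k$. Every $\kf$-torsion module $T$ over $K$
is $\kc$-generated as a $\Lambda$-module.
\end{proposition}

\begin{proof}
We use induction on the transcendence degree of $K$. If it is zero, then $K=k$
and $T\in\kc$. In general, a finite extension of $K$ replaces $T$ by a direct
sum of copies of itself. So we may assume that $S$, $Z$ and $U$ are as in Lemma
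\ref{model}. Let $\kq$ be the direct image on $S$ of the family of modules
$\ko_U^e$, and put $\km_0:=\Lambda\cdot\ko_S^e\subset\kq$. Then $\km_0$ is
coherent, and $\kq$ is the union of its subsheaves $\km_0(jZ)$.

Step 1: \emph{We have $\tau(\kq/\km_0)=\kq/\km_0$.} Write
$\tau(\kq/\km_0)=\km_1/\km_0$ and $\kn:=\kq/\km_1$. Then $\tau\kn=0$, and $\kn$
vanishes on $U$. Let $z\in Z$, with local equation $\pi$, and suppose that
$\pi^{-1}\km_{0,z}\subset\km_{1,z}$. Multiplication by $\pi^{-1}$ then induces a
$\Lambda$-linear map $\kq_z/\km_{0,z}\to\kn_z$. It kills $\km_{1,z}/\km_{0,z}$,
since $\tau\kn_z=0$. So $\km_{1,z}$ is stable under $\pi^{-1}$, which gives
$\kn_z=0$. This shows that $\kn$ has the same support as the image of $\km_0(Z)$
in $\kn$. In particular, the support is closed.

Suppose it is nonempty, and let $z$ be the generic point of one of its
components. Every finitely generated submodule of $\kn_z$ is killed by a power
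of $\fm_z$. Take $L$ as in Lemma \ref{model}(b). Then $\kn_z$ is the union of
the images of the modules $\pi^{-j}L$, and each image is a quotient of some
$L/\fm_z^iL$. The latter is an iterated extension of direct sums of copies of
$L/\fm_zL$. The residue field of $z$ has smaller transcendence degree than $K$,
so $L/\fm_zL$ is $\kc$-generated by induction. By Lemma \ref{radical},
$\kn_z=\tau\kn_z=0$, a contradiction.

Step 2: \emph{There is a coherent $\km$ with $\km_0\subset\km\subset\kq$ such
that $\km^F=0$ for all $F\in\kf$ of dimension at most $d$.} By Lemma
\ref{model}(a), $\km_0^F$ vanishes on $U$. As $F$ varies in $\kf_{e'}$, with
$e'\le d$, these sheaves are the restrictions of one coherent sheaf on
$\kf_{e'}\times S$, supported on $\kf_{e'}\times Z$. Hence a single power
$\ko_S(-cZ)$ of the ideal of $Z$ annihilates all of them. In other words, the
inclusion $\km_0\subset\km_0(cZ)$ induces the zero map
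$\km_0^F\to\km_0(cZ)^F$ for all our $F$.

By Step 1 and Lemma \ref{radical}, the coherent sheaves $\tau(\km_0(jZ)/\km_0)$
exhaust $\kq/\km_0$. For large $j$, this sheaf is therefore of the form
$\km/\km_0$ with $\km\supset\km_0(cZ)$. In the exact sequence
\[ \km_0^F\longrightarrow\km^F\longrightarrow(\km/\km_0)^F\longrightarrow0 \]
the first map is zero, because it factors through $\km_0(cZ)^F$. The last term
is zero, because the stalks of $\km/\km_0$ are sums of modules in $\kc$. Thus
$\km^F=0$.

Step 3: By Lemma \ref{sections} and Step 2, $C:=H^0(\km(l))$ lies in $\kc$ for
$l\gg0$. We may also assume that $\km(l)$ is globally generated. At the generic
point of $S$ we obtain a surjection $C\otimes_kK\to T$, so $T$ is
$\kc$-generated.
\end{proof}

\begin{theorem}\label{modules}
Let $\Lambda$ be a finite-dimensional $k$-algebra and $d$ an integer.
\begin{itemize}
\item[(a)] If $\kf$ is an open torsion-free class, there is a module $C$ such
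that a module $M$ of dimension at most $d$ lies in $\kf$ if and only if
$\Hom(C,M)=0$.
\item[(b)] If $\mathcal U$ is an open torsion class, there is a map
$\varphi\colon P_1\to P_0$ of projective modules such that a module $M$ of
dimension at most $d$ lies in $\mathcal U$ if and only if
$\Hom(P_0,M)\to\Hom(P_1,M)$ is surjective.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $\xi$ be the generic point of a component of $A_e\setminus\kf_e$, with
$e\le d$, and let $M_\xi$ be the corresponding module over the algebraic closure
of its residue field. Among the submodules of $M_\xi$ not in $\kf$, choose a
minimal one, $T$. It is nonzero. It is also $\kf$-torsion: a nonzero quotient in
$\kf$ would have its kernel in $\kf$ by minimality, forcing $T\in\kf$. Since $T$
is defined over a finitely generated field, Proposition \ref{generic} provides
$C_\xi\in\kc$ with $\Hom(C_\xi,M_\xi)\neq0$. By semicontinuity,
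$\Hom(C_\xi,M)\ne0$ for all $M$ in the closure of $\xi$. The direct sum $C$ of
the finitely many $C_\xi$ lies in $\kc$ and does what we want.

(b) The duals of the modules in $\mathcal U$ form an open torsion-free class of
right modules. By (a), there is a right module $C$ such that, for $\dim M\le d$,
we have $M\in\mathcal U$ if and only if
$\Hom(C,M^*)=(C\otimes_\Lambda M)^*$ vanishes. Write a projective presentation
of $C$ as $\Hom(P_0,\Lambda)\to\Hom(P_1,\Lambda)\to C\to0$ and tensor it with
$M$.
\end{proof}

The converses of (a) and (b) are clear by semicontinuity. Thus a torsion-free
class is open precisely if, in each bounded range of dimensions, it agrees with
the right orthogonal of a single module.

\subsection{Sheaf conditions}

We return to $X\subset\IP^n$. The next statement replaces
\cite[Proposition 5]{HP}.

\begin{proposition}\label{sheaf}
Assume that $\kb(p,m)$ is nonempty. Then it is bounded, and there is an integer
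$l\ge m$ such that an object $E\in\Db(X)$ lies in $\kb(p,m)$ if and only if
$H^*(E(j))$ is concentrated in degree zero and of dimension $p(j)$ for
$j=m,m+1,\dots,m+n$ and for $j=l$.
\end{proposition}

\begin{proof}
We may push forward to $\IP^n$. Suppose that $E$ satisfies the conditions for
$j=m,\dots,m+n$. Beilinson's spectral sequence \cite{Beilinson}, with terms
$H^q(E(m+n-i))\otimes\Omega^i(i)$, converges to the cohomology sheaves of
$E(m+n)$ and has only the row $q=0$. These sheaves are thus the cohomology
sheaves of a complex with the fixed terms $\Omega^i(i)^{\oplus p(m+n-i)}$. Such
complexes are parametrised by a scheme of finite type. So there is an $l\ge m$,
independent of $E$, such that all cohomology sheaves $\mathcal H^q(E)$ are
$l$-regular. Then $H^q(E(l))=H^0(\mathcal H^q(E)(l))$, and this space vanishes
only if $\mathcal H^q(E)=0$.

Hence the condition for $j=l$ forces $E$ to be a sheaf. It is $(m+n)$-regular,
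so its higher cohomology vanishes for all twists $j\geq m$. The polynomials
$p_E$ and $p$ have degree at most $n$ and agree at $n+1$ points, so they are
equal. The converse is clear, and boundedness follows from $(m+n)$-regularity.
\end{proof}

\subsection{Torsion and purity conditions}\label{kronecker}

Choose integers $a<b$ such that $\ko_X(b-a)$ is $0$-regular. Let $\Lambda$ be
the Kronecker algebra with space of arrows $H^0(\ko_X(b-a))$; it acts on
$G:=\ko_X(-a)\oplus\ko_X(-b)$. The functor $\Phi:=\Hom(G,-)$ from sheaves to
modules has the right exact left adjoint $\Psi:=G\otimes_\Lambda-$. By
\cite[Theorem 3.4]{ACK}, we have $\Psi\Phi E\cong E$ for every $a$-regular sheaf
$E$.

For a map $\varphi\colon P_1\to P_0$ of projective modules, let $R_\varphi$ be
the complex $\Psi P_1\to\Psi P_0$ in degrees $-1$ and $0$. Its terms are sums of
copies of $\ko_X(-a)$ and $\ko_X(-b)$. For $a$-regular $E$, adjunction shows
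that $\Hom^i(R_\varphi,E)=0$ for $i\ne0,1$, and gives an exact sequence
\begin{equation}\label{four}
0\to\Hom^0(R_\varphi,E)\to\Hom(P_0,\Phi E)\to\Hom(P_1,\Phi E)
 \to\Hom^1(R_\varphi,E)\to0 .
\end{equation}
In particular, $\hom^0(R_\varphi,E)-\hom^1(R_\varphi,E)$ depends only on $p_E$.

\begin{proposition}\label{torsion}
Let $\kt$ be an open torsion class and $\kb$ a bounded family of sheaves. There
is a complex $R_\varphi$ as above, with all $E\in\kb$ being $a$-regular, such
that for $E\in\kb$
\[ E\in\kt\iff\Hom^1(R_\varphi,E)=0. \]
If $\kt$ contains all $k(x)$, we can arrange that $R_\varphi$ is isomorphic to a
vector bundle.
\end{proposition}

\begin{proof}
Add the sheaves $k(x)$ to $\kb$, and choose $a$ such that all members are
$a$-regular. As $\Psi$ is right exact, $\mathcal U:=\{M\mid\Psi M\in\kt\}$ is a
torsion class of modules. For $E\in\kb$ we have $E\in\kt$ if and only if
$\Phi E\in\mathcal U$.

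We show that $\mathcal U$ is open. The sheaves $\Psi M$ are the fibres of a
coherent sheaf on $X\times A_e$, which need not be flat. A flattening
stratification shows that $\mathcal U$ defines a constructible subset of $A_e$.
If it were not open, there would be a smooth curve $\Gamma\to A_e$ meeting it in
exactly one point $0$. Pull the sheaf back to $X\times\Gamma$ and divide by its
$\ko_\Gamma$-torsion. The result is a flat family with the same general fibre.
Its fibre at $0$ is a quotient of the old one, so it lies in $\kt$. This
contradicts the openness of $\kt$.

The dimensions of the modules $\Phi E$ with $E\in\kb$ are bounded. So the first
claim follows from Theorem \ref{modules}(b) and \eqref{four}. If all $k(x)$ lie
in $\kt$, then $\Hom^1(R_\varphi,k(x))=0$ says that $\Psi P_1\to\Psi P_0$ is
injective on the fibre at $x$. Its cokernel is then a vector bundle.
\end{proof}

We will use Grothendieck's lemma \cite[Lemma 1.7.9]{HL}: given a bounded family
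of $d$-dimensional sheaves, their pure $d$-dimensional quotients of slope at
most a fixed constant form a bounded family. The following is a variant of
\cite[Proposition 7]{HP} in which all degrees are controlled.

\begin{proposition}\label{purity}
Let $\kb$ be a bounded family of sheaves with Hilbert polynomial $p$. There is a
complex $R_\psi$ as above, with all $E\in\kb$ being $a$-regular, such that
$E\in\kb$ is pure if and only if $\Hom^0(R_\psi,E)=0$.
\end{proposition}

\begin{proof}
Let $d=\deg p$; we may assume $d\ge1$. For $E\in\kb$, let $E'\subset E$ be the
largest subsheaf of dimension less than $d$. By Grothendieck's lemma the sheaves
$E/E'$ form a bounded family, hence so do the $E'$. Therefore all $E'$ occur in
a family $(E'_q)_{q\in Q}$ of sheaves of dimension less than $d$, where $Q$ is a
finite union of Quot schemes. A sheaf $E\in\kb$ is pure if and only if
$\Hom(E'_q,E)=0$ for all $q$.

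Choose $a$ such that all $E$ and all $E'_q$ are $a$-regular. Then the
$\Phi E'_q$ form a flat family of modules, and
$\Hom(E'_q,E)=\Hom(\Phi E'_q,\Phi E)$. The modules $M$ with
$\Hom(\Phi E'_q,M)=0$ for all $q$ form a torsion-free class, which is open since
$Q$ is projective. Take $C$ from Theorem \ref{modules}(a), and let $\psi$ be a
projective presentation of $C$. By \eqref{four}, we have
$\Hom^0(R_\psi,E)=\Hom(C,\Phi E)$.
\end{proof}

\subsection{Merging the conditions}

\begin{lem}\label{merge}
Let $R_1,\dots,R_s$ be perfect complexes and $N^i_j\ge0$ integers, almost all
zero. There are positive integers $a_j$ such that, for
$R:=\bigoplus_jR_j^{\oplus a_j}$, every $E\in\Db(X)$ and every $i$,
\[ \hom^i(R,E)=\sum_ja_jN^i_j\iff\hom^i(R_j,E)=N^i_j\ \text{ for all }j. \]
\end{lem}

\begin{proof}
Take distinct primes $q_1,\dots,q_s$ larger than all $N^i_j$, and put
$a_j:=\prod_{l\ne j}q_l$. Suppose that $\sum a_jx_j=\sum a_jN^i_j$ with integers
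$x_j\ge0$. Then $x_j\equiv N^i_j$ modulo $q_j$, so $x_j\ge N^i_j$ for all $j$.
Equality follows.
\end{proof}

\begin{proof}[Proof of the Comparison Theorem]
(i)$\Rightarrow$(ii) An empty class is cut out by $R=0$ and $N^0=1$, so assume
that $\kt\cap\kb(p,m)$ is nonempty. By Proposition \ref{sheaf}, membership in
$\kb(p,m)$ is expressed by finitely many line bundles $\ko_X(-j)$, with Hom's
concentrated in degree zero. Apply Proposition \ref{torsion} to $\kb(p,m)$. A
member $E$ lies in $\kt$ if and only if $\Hom^*(R_\varphi,E)$ is concentrated in
degree zero, and then its dimension is determined by $p$. Lemma \ref{merge}
combines these conditions into one, with an object $R$ of the stated shape. For
the pure members, add the object $R_\psi[-1]$ of Proposition \ref{purity}: the
space $\Hom^*(R_\psi[-1],E)$ is concentrated in degree zero exactly when $E$ is
pure, and again its dimension is then determined by $p$.

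(ii)$\Rightarrow$(i) The fibres $E_s$ of a family over a connected base all lie
in one class $\kb(p,m)$. Let $R$ cut out $\kt\cap\kb(p,m)$ in degree zero. Since
$R$ is perfect, the vanishing of $\Hom^i(R,E_s)$ for all $i\ne0$ is an open
condition on $s$, and the Euler characteristic is constant. So
$\{s\mid E_s\in\kt\}$ is open.
\end{proof}

\section{P-stable loci of sheaves}

In this section, $p$ has degree $d\ge1$. We denote by $M^s(p)\subset M^{ss}(p)$
the moduli spaces of Gieseker stable and semistable sheaves with Hilbert
polynomial $p$, and identify subsets of $M^s(p)$ with classes of sheaves.

\subsection{Stability and semistability}

\begin{corollary}\label{stability}
On any projective scheme $X$, each of the following classes of sheaves with
Hilbert polynomial $p$ is cut out in degree zero by a vector bundle:
\begin{itemize}
\item[(a)] the Gieseker semistable sheaves;
\item[(b)] the Gieseker stable sheaves, or any open subset $U\subset M^s(p)$.
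\end{itemize}
Each of the following is cut out in degree zero by a perfect complex:
\begin{itemize}
\item[(c)] the pure $\mu$-semistable sheaves;
\item[(d)] the pure $\mu$-stable sheaves.
\end{itemize}
\end{corollary}

\begin{proof}
All these classes are bounded \cite{Langer}, so it suffices to exhibit suitable
open torsion classes. For a sheaf $Q$ of dimension at most $d$, let $r(Q)$ be
the coefficient of $t^d/d!$ in $p_Q$, and let $r$ be that of $p$. In cases (a)
and (b) put $\theta(Q):=r\,p_Q-r(Q)\,p$, with polynomials ordered by their
values at $t\gg0$. In cases (c) and (d) let $\theta(Q)$ be the coefficient of
$t^{d-1}$ in this polynomial. Call $Q$ \emph{bad} in the following situations:
\begin{itemize}
\item[--] in all cases, if $\theta(Q)<0$;
\item[--] in cases (b) and (d), also if $\theta(Q)=0$ and $0<r(Q)<r$;
\item[--] in case (b), also if $p_Q=p$ and $Q$ does not belong to $U$.
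\end{itemize}
Let $\kt$ consist of the sheaves of dimension at most $d$ without bad quotients.
Sheaves of dimension less than $d$ are never bad, so all $k(x)$ lie in $\kt$.

If $0\to Q'\to Q\to Q''\to0$ is exact and $Q$ is bad, then $Q'$ or $Q''$ is bad.
For the first two kinds of badness this follows from the additivity of $\theta$
and $r$. For the third, suppose that neither $Q'$ nor $Q''$ is bad. Then
$\theta(Q')=\theta(Q'')=0$ and $\{r(Q'),r(Q'')\}=\{0,r\}$. So one of the two
sheaves is zero and the other is $Q$, a contradiction.

It follows that $\kt$ is a torsion class, and that every bad sheaf has a bad
quotient which is pure of dimension $d$. The slope of such a quotient is bounded
above. By Grothendieck's lemma, only finitely many Hilbert polynomials of such
quotients occur for the fibres of a given family. For each of them, the bad
quotients form a closed subset of the relative Quot scheme, which is proper over
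the base. Hence $\kt$ is open.

Finally, let $p_E=p$. Then $\theta(E')=-\theta(E/E')$ for all $E'\subset E$. In
cases (a) and (b), $\theta$ is positive on nonzero sheaves of dimension less
than $d$. So $E\in\kt$ forces $E$ to be pure, and the members of $\kt$ with
Hilbert polynomial $p$ are exactly the sheaves in question. In cases (c) and (d)
the same is true for the pure members. Now apply the Comparison Theorem with
$m\gg0$.
\end{proof}

For example, there are a vector bundle $V$ and a number $N$ such that
$E\in\Db(X)$ is a Gieseker stable sheaf with Hilbert polynomial $p$ if and only
if $H^*(E\otimes V)$ is concentrated in degree zero and has dimension $N$.

\subsection{Ample sheaves}

A sheaf $E$ is \emph{ample} if the tautological line bundle on $\Proj\Sym E$ is
ample. The usual cohomological criterion involves all high symmetric powers of
$E$. In a bounded family, one Ext group of $E$ itself is enough.

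\begin{corollary}
For every bounded family $\kb$ of sheaves on $X$ there is a vector bundle $R$
such that $E\in\kb$ is ample if and only if $\Ext^1(R,E)=0$. For all $p$ and
$m$, the ample sheaves in $\kb(p,m)$ are cut out in degree zero by a vector
bundle.
\end{corollary}

\begin{proof}
Ampleness is open in proper families \cite[4.7.1]{EGA}, passes to quotients, and
holds for $k(x)$. It remains to check extensions, for which we follow Barton
\cite{Barton}. By Kleiman's criterion, $E$ is ample if and only if there is an
$\epsilon>0$ with $\deg L\ge\epsilon\deg f^*\ko_X(1)$ for every map
$f\colon\Gamma\to X$ from a smooth projective curve and every quotient line
bundle $L$ of $f^*E$. Let $0\to E'\to E\to E''\to0$ be exact with $E'$ and $E''$
ample. Either $L$ is a quotient of $f^*E''$, or the image of $f^*E'$ in $L$ is a
line bundle of degree at most $\deg L$. So $E$ is ample. Thus Proposition
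\ref{torsion} and the Comparison Theorem apply.
\end{proof}

\subsection{Subsets of the moduli space}

If Hom's in two degrees are allowed, closed conditions can be expressed as well.

\begin{theorem}\label{loci}
Every locally closed subset $\Sigma\subset M^s(p)$ is cut out by a perfect
complex. If $X$ is smooth, the following conditions on a subset
$\Sigma\subset M^s(p)$ are equivalent:
\begin{itemize}
\item[(i)] $\Sigma$ is locally closed.
\item[(ii)] $\Sigma$ is cut out by a perfect complex.
\item[(iii)] $\Sigma$ is the class of P-stable objects for some P-datum.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) The space $M^s(p)$ is a geometric quotient of an open
subscheme $Q$ of a Quot scheme. As $X$ is smooth, all objects are perfect. By
semicontinuity, the equations $\hom^i(C_j,E)=N^i_j$ define a locally closed
subset of $Q$. Orthogonality to a given convolution is an open condition, hence
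so is orthogonality to some convolution. The preimage of $\Sigma$ in $Q$ is thus
invariant and locally closed, and so $\Sigma$ is locally closed.

(i)$\Rightarrow$(ii) Here $X$ is arbitrary. Write $\Sigma=U\cap Z$ with
$U\subset M^s(p)$ open and $Z\subset M^{ss}(p)$ closed. We will find a complex
$R_\varphi$ and a number $N>0$ such that, for $E\in M^s(p)$,
\begin{equation}\label{indicator}
\hom^0(R_\varphi,E)=N\ \text{ if }E\in Z,\qquad
\hom^0(R_\varphi,E)=0\ \text{ if }E\notin Z.
\end{equation}
By \eqref{four}, this determines all $\hom^i(R_\varphi,E)$. Corollary
\ref{stability}(b) and Lemma \ref{merge} then finish the proof.

We use the notation of Subsection \ref{kronecker}. Write a module as
$M=M_a\oplus M_b$ and put $\eta(M):=p(b)\dim M_a-p(a)\dim M_b$. A module of
dimension vector $(p(a),p(b))$ is semistable if $\eta\le0$ on all submodules,
and stable if $\eta<0$ on all proper nonzero submodules. By
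\cite[\S\S5--6]{ACK}, for $b\gg a\gg0$ the functor $\Phi$ sends (semi)stable
sheaves with Hilbert polynomial $p$ to (semi)stable modules. It induces a closed
injective morphism from $M^{ss}(p)$ to the moduli space $M_\Lambda$ of
semistable modules.

Consider the framed modules of \cite{ER}. These are pairs $(M,v)$, with $M$
semistable of dimension vector $(p(a),p(b))$ and $v\in M_a$, such that no proper
submodule with $\eta=0$ contains $v$. Add to the Kronecker quiver a vertex
$\infty$ and an arrow $\infty\to a$. Put $e:=p(a)+p(b)$, and give a
representation $(M_\infty\to M)$ the weight
\[ (e+1)\,\eta(M)-\dim M+e\dim M_\infty . \]
For dimension vector $(1,p(a),p(b))$, the semistable representations are exactly
the pairs $(M,v)$ above, and all of them are stable. By King \cite{King}, they
have a projective fine moduli space $Y$. Let $\km$ be the universal module on
$Y$, normalised so that the line bundle at $\infty$ is trivial. Forgetting $v$
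gives a morphism $Y\to M_\Lambda$.

Let $F$ be a stable module of dimension vector $(p(a),p(b))$, and $\IP_F$ the
space of lines in $F_a$. The family $F\otimes\ko(1)$ with its tautological
section defines a map $\iota\colon\IP_F\to Y$. We claim that $\iota$ is a closed
immersion and $\km^F\cong\iota_*\ko(1)$. A point of $\Proj\Sym\km^F$ with values
in a scheme consists of a map $y$ to $Y$, a line bundle $L$, and a homomorphism
$y^*\km\to F\otimes L$ which is nonzero on each fibre. Such a homomorphism is an
isomorphism, because $F$ is stable and the fibres of $y^*\km$ are semistable of
the same dimension vector. The data thus amount to a nowhere vanishing section
of $F_a\otimes L$. Hence $\Proj\Sym\km^F=\IP_F$, compatibly with the
tautological line bundles. The fibres of $\km^F$ have dimension at most one, so
$\km^F$ is locally cyclic, and the claim follows.

Let $S\subset Y$ be the reduced preimage of the image of $Z$ in $M_\Lambda$, and
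let $F=\Phi E$ with $E$ stable. If $E\in Z$, the reduced scheme $\IP_F$ is
contained in $S$. Otherwise it is disjoint from $S$. Fix a very ample line
bundle on $Y$. Its pullback to $\IP_F$ is $\ko(\delta)$ with $\delta>0$
independent of $F$, since the maps $\iota$ form a family over the irreducible
variety of stable module structures. By Lemma \ref{sections}, the module
$C:=H^0(S,\km(l)|_S)$, with $l\gg0$, satisfies
\[ \dim\Hom(C,\Phi E)=h^0(\IP^{p(a)-1},\ko(1+l\delta))=:N\quad\text{if }E\in Z, \]
and $\Hom(C,\Phi E)=0$ if $E\notin Z$. A projective presentation $\varphi$ of
$C$ gives \eqref{indicator}.
\end{proof}

\subsection{An open class without a P-datum}

Theorem \ref{loci} is false for semistable sheaves, even for open subsets of the
moduli space. Let $X$ be an elliptic curve, and let $\Sigma$ consist of the
bundles $L\oplus L'$ with $L\not\cong L'$ of degree zero. These are the
semistable bundles of rank two and degree zero with distinct Jordan--H\"older
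factors, so $\Sigma$ is open and bounded. Suppose that all its members are
P-stable for a datum $(C_\bullet,N)$. The numbers $\hom^i(C_j,L)$ are constant
for $L$ in a dense open subset of $\mathrm{Pic}^0(X)$. Choose $L\not\cong L'$ in
this subset. Then $L\oplus L$ has the same Hom dimensions as $L\oplus L'$, and
it is orthogonal to every object to which $L\oplus L'$ is orthogonal. So
$L\oplus L$ is P-stable, too.

\begin{remark}
Openness and boundedness alone are therefore not enough, and some structural
hypothesis, such as the one in the Comparison Theorem, is needed. We do not have
a description of all P-stable loci which contain strictly semistable sheaves.
Our proof also gives no explicit bound on the rank of $R$.
\end{remark}

\end{document}
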